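\documentclass[a4paper,12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,stmaryrd,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{I}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tr}{\mathsf{t}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The fundamental theorem of asset pricing\\ in continuous time without a num\'eraire}
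\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider finitely many assets whose prices form a semimartingale $S$. Prices may have either sign, the whole market may crash, and there need not be any nonzero nonnegative wealth process. We only exclude that the entire price vector reaches or leaves zero continuously and is nonzero afterwards. We prove that there is a strictly positive $Y$ such that $YS$ is a local martingale, up to a continuous crash, if and only if the consumption that can be financed from nothing with debts at most $|S|$ is bounded in $L^0$. We also prove the optional decomposition and superhedging theorems in this setting, and characterise when $YS$ can be made a true martingale by the existence of a consistent credit line. The existence quantifier in this last result cannot be avoided. Even for one risky asset and a bank account, no Borel condition on sequences of strategies characterises the existence of an equivalent true martingale measure.
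\end{abstract}

\noindent{\bf Mathematics subject classification (2020):} 60G44, 60H05, 91G15, 03E15\\
\noindent{\bf Keywords:} fundamental theorem of asset pricing, absence of num\'eraire, martingale deflator, NUPBR, optional decomposition, credit line

\section{Introduction}

Let the prices of $d$ assets form an $\mathbb R^d$-valued semimartingale $S$. The basic question of arbitrage theory is whether there is a strictly positive process $Y$, a \emph{deflator}, which turns $YS$ into a martingale or a local martingale. This question treats all assets alike. Its classical answers \cite{DS94,DS98,Kar12,TS14} do not, because they assume that
\begin{equation}\label{num}
\text{some traded portfolio has a strictly positive value at all times.}
\end{equation}
This portfolio, the num\'eraire, is used to store gains, to carry debts and to measure risk. It is missing if all assets can default together, and it can be missing if the traded contracts take values of either sign.

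Two kinds of results are known without \eqref{num}. In discrete time, Tehranchi \cite{Teh15} shows for arbitrary prices that a martingale deflator exists if and only if there is no investment-consumption arbitrage. In continuous time, B\'alint \cite{Bal20} and Harms et al.\ \cite{HLN21} characterise the existence of \emph{supermartingale} deflators for sets of \emph{nonnegative} wealth processes. The latter results give no martingale property. For signed prices they can be void, since zero may be the only nonnegative wealth process (Example~\ref{ex}).

We develop the continuous-time theory without \eqref{num} and without sign restrictions. The investor cannot be required to keep her wealth nonnegative, and she has no safe place for her gains. So we give her a credit line and ask how much she can consume. Theorem~\ref{thm1} says that a local martingale deflator exists exactly when this consumption is bounded in $L^0$. Theorem~\ref{thm2} is the corresponding hedging duality. Theorem~\ref{thm3} says that a true martingale deflator exists exactly when, in addition, some credit line is consistent, meaning that a temporary overdraft never helps to borrow more. For nonnegative prices this gives the Delbaen--Schachermayer theorem for markets that can crash. For signed prices one might expect that no free lunch with vanishing risk, with risk measured in shares, is enough. Theorem~\ref{thm4} shows that this is false, and that every criterion of the same logical form is false as well.

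The proof of Theorem~\ref{thm1} splits each portfolio into a part which costs nothing and a part which stores the wealth. The store is risky and can change sign, so classical arbitrage strategies cannot be run in it. We show that an unbounded profit from zero-cost portfolios can still be consumed while only a vanishing amount is stored. The classical theorem then applies to the zero-cost gains, and the drift of the store becomes an interest rate. This interest rate can fail to define a positive savings account only at isolated predictable times, which we treat by a one-period argument.

Sections 1.1 and 1.2 contain the setting, Section 1.3 the results and Section 1.4 their relation to earlier work. The proofs are in Section~\ref{proofs}. Section~\ref{zero} describes the case which we leave open, and the appendix states the results that we quote.

\subsection{Notation}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{0\le t\le T},P)$ with the usual conditions and trivial $\cF_0$. We write $x\cdot y$ for the scalar product, $|x|$ for the Euclidean norm, $H\bullet S$ for the vector stochastic integral (null at $0$) and $\cE$ for the stochastic exponential. The \emph{drift} of a special semimartingale is the predictable finite variation part of its canonical decomposition. Conditional expectations are taken in the generalised sense.

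Let $S$ be an $\mathbb R^d$-valued semimartingale and set
\[
\zeta_n:=T\wedge\inf\{t:0<|S_t|<1/n\},\qquad \cI:=\bigcup_{n}\lb0,\zeta_n\rb,\qquad \Omega_T:=\bigcup_n\{\zeta_n=T\}.
\]
The following is assumed throughout Sections 1 and 2.

\begin{ass}\label{A}
$S=0$ outside $\cI$.
\end{ass}

This holds if $S$ and $S_-$ never vanish, if $S$ moves only at finitely many dates, and if $S$ stays at zero once $S$ or $S_-$ has reached zero. Individual prices may cross zero freely.

On $\Omega_T$, the interval $\cI$ is $[0,T]$. Off $\Omega_T$ we have $\zeta_n<\zeta:=\lim_m\zeta_m$ for all $n$. Indeed, $\zeta_n=\zeta<T$ for all large $n$ would force $S_\zeta=0$ and nonzero values of $S$ after $\zeta$, against Assumption~\ref{A}. So off $\Omega_T$, $\cI$ is $[0,\zeta)$ and the market crashes continuously at $\zeta$. On $\cI$, the process $S$ enters and leaves zero only by jumps, and $\Ind_{\{S=0\}}$ is RCLL with left limit $\Ind_{\{S_-=0\}}$.

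Unless stated otherwise, processes are defined on $\cI$. Let $\cT$ be the set of stopping times $\tau$ with $\tau\le\zeta_n$ for some $n$. A \emph{localising sequence} is an increasing sequence $(\rho_k)\subseteq\cT$ with $\bigcup_k\lb0,\rho_k\rb=\cI$. Semimartingales, integrability and all local properties refer to such sequences. A \emph{predictable time in $\cI$} is a predictable time $\tau>0$, possibly infinite, whose graph lies in $\cI$. Statements about such a time are meant on $\{\tau<\infty\}$.

\begin{definition}
A \emph{strategy} is a pair $(X,H)$ of a real semimartingale $X$ and an $S$-integrable predictable process $H$ such that $C:=X_0+H\bullet S-X$ is increasing and
\[
H_t\cdot S_{t-}\le X_{t-},\qquad X_t\le H_t\cdot S_t\qquad\text{for }t>0 .
\]
We call $X$ a \emph{wealth process} and $C$ the \emph{consumption}.
\end{definition}

With $a:=X_--H\cdot S_-$ we have $\Delta C=a+(H\cdot S-X)$. So both inequalities are equalities except where $C$ jumps: all wealth is held in the $d$ assets, and there is no bank account. At a jump of $C$, the investor consumes $a$ before the prices move and $H\cdot S-X$ afterwards. On an interval where $S=0$, we have $X\le0\le X_-$. By right-continuity, every wealth process thus satisfies
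\begin{equation}\label{Xzero}
X=0\quad\text{on }\{S=0\}\cap\lb0,T\lb .
\end{equation}

\begin{definition}
A \emph{discounter} is a semimartingale $D$ with $D>0$ and $D_->0$. A discounter $Y$ is a \emph{local martingale deflator} if $YS$ is a local martingale. It is a \emph{martingale deflator} if $YS$, extended by $0$ outside $\cI$, is a martingale on $[0,T]$.
\end{definition}

\begin{example}\label{ex}
Let $S'$ be a continuous price process that never vanishes, $\Pi$ an independent standard Poisson process, and $S:=(-1)^\Pi S'$. At a jump of $\Pi$, every wealth process satisfies $X\le-X_-$. If $X\ge0$, then $X_-=0$ at these jumps, hence $P\otimes dt$-a.e., and so $X\equiv0$. Thus nonnegative wealth processes carry no information on $S'$. Yet if $Y'$ is a continuous local martingale deflator for $S'$, then $e^{2t}Y'_t$ is one for $S$.
\end{example}

\subsection{Boundedness conditions}

The debt limit $|S|$ amounts to a bounded number of shares, and it does not depend on the currency in which prices are quoted.

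\begin{definition}
$S$ satisfies \emph{no unbounded profit with bounded risk (NUPBR)} if for every $n$, the set
\[
\{C_{\zeta_n}:(X,H)\text{ is a strategy with }X_0=0\text{ and }X\ge-|S|\}
\]
is bounded in $L^0$.
\end{definition}

For true martingales we need larger debt limits as well.

\begin{definition}
A \emph{credit line} is a discounter $B\ge|S|$.
\begin{enumerate}[(a)]
\item \emph{NUPBR$(B)$} holds if for every $n$, the variables $C_\tau$ are bounded in $L^0$, where $\tau\le\zeta_n$ is a stopping time and $(X,H)$ is a strategy with $X_0=0$ and $X\ge-B$ on $\lb0,\tau\rb$.
\item $B$ is \emph{consistent} if every wealth process $X$ with $X\ge-cB$ for some constant $c$ and $X_T\ge-B_T$ on $\Omega_T$ satisfies $X\ge-B$.
\end{enumerate}
We write $\cY(B)$ for the set of local martingale deflators $Y$ such that $YB$ is special.
\end{definition}

The canonical credit line is $B^S:=|S|+\Ind_{\{S=0\}}$. Consistency says that a debt above $B$ cannot be brought back within the limit for sure, even with a larger temporary limit. If $B$ is a traded num\'eraire, this follows from the classical no-arbitrage condition.

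\subsection{The main results}

Our first result characterises the existence of local martingale deflators.

\begin{theorem}\label{thm1}
\begin{enumerate}[\rm(a)]
\item $S$ satisfies NUPBR if and only if there exists a local martingale deflator.
\item For every credit line $B$, NUPBR$(B)$ holds if and only if $\cY(B)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the multiplicative decomposition \cite[II.8.21]{JS03}, each $Y\in\cY(B)$ has the form $Y=Z/(BN)$, with a positive local martingale $Z$ and a predictable finite variation process $N$. So a viable market always has an implied savings account $BN$. It need not be traded, but it can be added as a num\'eraire and is then also deflated by $Y$.
\end{remark}

For the second result, fix a credit line $B$. For $\tau\in\cT$, let $\cD_\tau$ be the set of pairs $(Y,\sigma)\in\cY(B)\times\cT$ such that $\sigma\ge\tau$ and
$E[\sup_{\tau\le t\le\sigma}Y_tB_t\,|\,\cF_\tau]/(Y_\tau B_\tau)$ is bounded.

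\begin{theorem}\label{thm2}
Assume NUPBR$(B)$. Let $V$ and $F$ be adapted RCLL processes bounded below by $-cB$ for some constant $c\ge0$.
\begin{enumerate}[\rm(a)]
\item $V$ is a wealth process if and only if $YV$ is a local supermartingale for all $Y\in\cY(B)$.
\item For $\tau\in\cT$, set
\[
U(\tau):=\esssup_{(Y,\sigma)\in\cD_\tau}E[Y_\sigma F_\sigma\,|\,\cF_\tau]/Y_\tau .
\]
There is a wealth process $X\ge F$ if and only if $U(0)<\infty$. In that case there is a smallest one, and it satisfies $X_\tau=U(\tau)$ for all $\tau\in\cT$.
\end{enumerate}
\end{theorem}

The third result characterises the existence of true martingale deflators.

\begin{theorem}\label{thm3}
The following are equivalent:
\begin{enumerate}[\rm(1)]
\item There exists a consistent credit line $B$ for which NUPBR$(B)$ holds.
\item There exists a martingale deflator.
\end{enumerate}
\end{theorem}

For nonnegative prices, the credit line can be named. Say that \emph{NA} holds if $C\equiv0$ for every strategy with $X_0=0$, $X\ge-c|S|$ for some constant $c$, and $X_T\ge0$ on $\Omega_T$.

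\begin{cor}\label{cor}
If all components of $S$ are nonnegative, then a martingale deflator exists if and only if NUPBR and NA hold.
\end{cor}

For signed prices there is no result of this kind, not even in the presence of a num\'eraire. Note that the martingale deflators of a market $(1,S)$ are, up to constants, the density processes of the equivalent true martingale measures for $S$.

\begin{theorem}\label{thm4}
There are a countable filtered probability space and a set $\mathbb S$ of real semimartingales on it, Polish under pointwise convergence, with the following properties.
\begin{enumerate}[\rm(a)]
\item Some local martingale $S\in\mathbb S$ has no equivalent martingale measure, although in the market $(1,S)$ the set
\[
\big\{C_T:X_0=0,\ X\ge-c(1+|S|)\text{ for some }c,\ X_T\ge-(1+|S_T|)\big\}
\]
is bounded in $L^0$.
\item The set of all $S\in\mathbb S$ having an equivalent martingale measure is not coanalytic. In particular, there are no Polish space $\mathbb W$ and Borel set $\mathcal A\subseteq\mathbb S\times\mathbb W$ such that $S$ has an equivalent martingale measure if and only if there is no $w$ with $(S,w)\in\mathcal A$.
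\end{enumerate}
\end{theorem}

By scaling, the boundedness in (a) excludes free lunches with vanishing risk when risk is measured in shares. In (b), think of $w$ as a sequence of strategies and of $\mathcal A$ as the statement that $w$ is an admissible free lunch. No Borel choice of these notions gives a fundamental theorem for true martingales. This is why Theorem~\ref{thm3} asks for the \emph{existence} of a credit line.

\subsection{Comparison to the literature}

The closest earlier work is Tehranchi \cite{Teh15}. Our strategies are the continuous-time form of his. Theorems~\ref{thm1} and~\ref{thm3} are the counterparts of \cite[Theorem~2.10]{Teh15}, and Theorem~\ref{thm2} is that of \cite[Theorem~2.14]{Teh15}. The device used in Lemma~\ref{oneperiod} is a conditional form of his proof of \cite[Proposition~2.12]{Teh15}. In discrete time, local and true martingale deflators exist under the same condition and no debt limit is needed. Neither remains true here.

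B\'alint \cite{Bal20} and Harms et al.\ \cite{HLN21} extend the theorem of Kardaras \cite{Kar13} to sets of nonnegative processes with no strictly positive element. These sets may come from infinitely many assets, so their results are not special cases of ours. For finitely many assets, we pass from supermartingales to local and true martingales and remove the sign restriction. The difference is visible already for $S=\Ind_{[0,1)}$ and $T=2$. This market satisfies the condition NUPBR$_{\rm loc}$ of \cite{Bal20}. It fails NUPBR, since one can sell short just before time $1$, and it has no local martingale deflator. Platen/Tappe \cite{PT23} treat nonnegative prices without a num\'eraire by allowing a savings account to be added. In Theorem~\ref{thm1}, the existence of that account is a conclusion.

Yan \cite{Yan98}, Herdegen \cite{Her17} and B\'alint/Schweizer \cite{BS22} remove the dependence on a \emph{particular} num\'eraire, but assume that one exists. Measuring risk in shares goes back to this line of work. Corollary~\ref{cor} extends the theorem of \cite{Yan98} to markets in which all prices can vanish. For signed prices, the criteria for true martingale measures that we know of use weak-star closures \cite{Kre81} or prescribe the integrability of the density \cite{Str90}. Theorem~\ref{thm4} explains why.

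We use the classical theorems of Takaoka/Schweizer \cite{TS14} (see also \cite{KKS16}) and of Kramkov \cite{Kra96} and F\"ollmer/Kabanov \cite{FK98} as tools, and do not reprove them. Dividing a wealth process by its running maximum is a standard Az\'ema--Yor transformation; see \cite{CEO12}. Debt limits that are consistent with future debt limits are familiar from equilibrium theory; see Levine/Zame \cite{LZ96}.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

By Lemma~\ref{unit}, strategies, NUPBR$(B)$, consistency and deflators are preserved when $S,X,B,Y$ are replaced by $S/B,X/B,1,YB$, the times $\zeta_n$ being kept. Whenever a credit line is fixed, we therefore assume
\[
B=1,\qquad|S|\le1,
\]
and write $\cY$ for the set of $Y\in\cY(1)$ with $Y_0=1$.

Set $\eta:=\Ind_{\{S_-\ne0\}}S_-/|S_-|^2$. This process is adapted and left-continuous with right limits, hence locally bounded. The portfolio $\eta$ costs one unit on $\{S_-\neq0\}$ and is our store of wealth. For any semimartingale $V$, define
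\[
R^0:=\eta\bullet S,\qquad V^\circ:=V-V_0-V_-\bullet R^0,\qquad R:=S^\circ .
\]
Then $R^0$ is the return of the store, and $R^i$ is the gain from holding asset $i$ financed by the store. Both $R^0$ and $R$ are locally bounded.

\begin{lemma}\label{wealth}
Let $\theta$ be $R$-integrable, $C$ adapted, increasing and RCLL with $C_0=0$, and $a$ predictable with $0\le a\le\Delta C$. Suppose that
\[
X=X_0+\theta\bullet R+(X_--a)\bullet R^0-C
\]
and that $X_-=a$ on $\{S_-=0\}$. Then $X$ is a wealth process with consumption $C$.
\end{lemma}

\begin{proof}
Put $H:=\theta+(X_--a-\theta\cdot S_-)\eta$. Since $R=(\mathrm{Id}-S_-\eta^\top)\bullet S$, associativity shows that $H$ is $S$-integrable and $H\bullet S=\theta\bullet R+(X_--a)\bullet R^0$. Moreover, $H\cdot S_-=X_--a$, and hence $H\cdot S-X=\Delta C-a\ge0$.
\end{proof}

For semimartingales $\Lambda$ and $V$ with $\Lambda_0=0$, set
\[
\cG_\Lambda V:=V-V_0+V_-\bullet\Lambda+[V,\Lambda].
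\]
Then $\cE(\Lambda)V=V_0+\cE(\Lambda)_-\bullet\cG_\Lambda V$ and $\Delta\cG_\Lambda V=(1+\Delta\Lambda)V-V_-$. So $\cY$ consists of all $\cE(\Lambda)$ such that $\Lambda$ is special, $\Delta\Lambda>-1$ and $\cG_\Lambda S$ is a local martingale. These conditions are preserved by \emph{pasting}, that is, by forming $\Ind_\Gamma\bullet\Lambda+\Ind_{\Gamma^c}\bullet\Lambda'$ for a predictable set $\Gamma$.

A \emph{one-period deflator} at a predictable time $\tau$ in $\cI$ is an $\cF_\tau$-measurable $y>0$ with
\[
E[y\,|\,\cF_{\tau-}]<\infty,\qquad E[yS_\tau\,|\,\cF_{\tau-}]=S_{\tau-}.
\]
If $\cE(\Lambda)\in\cY$, then $1+\Delta\Lambda_\tau$ is a one-period deflator. If we replace it by any other one-period deflator, we again obtain an element of $\cY$.

\subsection{Proof of Theorem~\ref{thm1}}

The main part is the ``only if'' direction of (b). We show that $R$ satisfies the classical NUPBR condition (Step 1) and that there is no arbitrage at predictable times (Step 2). We then build the deflator from these two pieces (Step 3).

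\begin{proof}[Proof of Theorem~\ref{thm1} (b)]
``If'': Let $Y\in\cY$. Choose a localising sequence $(\rho_k)$ with $m_k:=E[\sup_{t\le\rho_k}Y_t]<\infty$. Let $X_0=0$ and $X\ge-1$ on $\lb0,\tau\rb$, where $\tau\le\zeta_n$. By Lemma~\ref{unit}, $YX+\tilde C=H\bullet(YS)$, where $\tilde C_\tau\ge C_\tau\inf_{t\le\zeta_n}Y_t$. By Proposition~\ref{quoted}~(d), this integral is a supermartingale on $\lb0,\tau\wedge\rho_k\rb$. Hence $E[\tilde C_{\tau\wedge\rho_k}]\le m_k$. As $P[\rho_k<\zeta_n]\to0$ for $k\to\infty$, NUPBR$(1)$ follows.

``Only if'': Assume NUPBR$(1)$.

\emph{Step 1 (zero-cost portfolios).} Let $\cL$ be the set of local martingales $L$ with $L_0=0$ and $\Delta L>-1$ such that $R+[R,L]$ is a local martingale. We claim that $\cL\ne\emptyset$. By Proposition~\ref{quoted}~(a) and pasting over the intervals $\rb\zeta_{n-1},\zeta_n\rb$, it suffices to show for each $n$ that the terminal values of the nonnegative processes $1+\vartheta\bullet R^{\zeta_n}$ are bounded in $L^0$.

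Suppose not. Then there are $\alpha>0$ and processes $V^k=1+\vartheta^k\bullet R\ge0$, with $\vartheta^k=0$ after $\zeta_n$, such that $P[V^k_{\zeta_n}\ge e^{k^2}]\ge\alpha$. Let $\bar V^k$ be the running maximum of $V^k$ and $\Phi^k:=V^k/\bar V^k\in[0,1]$. The measure $d\bar V^k$ is carried by $\{V^k=\bar V^k\}$. So the product rule gives
\[
\Phi^k=1+(\vartheta^k/\bar V^k_-)\bullet R-K^k,\qquad K^k:=(1/\bar V^k_-)\bullet\bar V^k\ge\log\bar V^k .
\]
Let $X^k$ be the solution of the linear equation
\begin{equation}\label{sde}
X^k=\tfrac1k(\Phi^k-1)+X^k_-\bullet R^0 .
\end{equation}

We check that $X^k$ is a wealth process. If $S$ jumps to zero at some time, then $\Delta R^0=-1$ and $\Delta R=0$ at that time. Hence $\Delta\Phi^k=0$ and $X^k=0$ there. While $S$ stays at zero, all terms in \eqref{sde} are constant. Since also $X^k_0=0$, we get $X^k_-=0$ on $\{S_-=0\}$. Lemma~\ref{wealth} with $a=0$ now shows that $X^k$ is a wealth process with consumption $C^k=K^k/k$.

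Next we check the credit constraint. As $|\Phi^k-1|\le1$, Proposition~\ref{quoted}~(e) gives $\sup_{t\le\zeta_n}|X^k_t|\to0$ in probability. Choose a stopping time $\rho\le\zeta_n$ and a constant $\kappa\ge1$ such that $P[\rho<\zeta_n]<\alpha/2$ and $|\eta|\le\kappa$ on $\rb0,\rho\rb$. Put
\[
\tau_k:=\rho\wedge\inf\{t:|X^k_t|>1/(2\kappa)\}.
\]
For $k\ge2$, we have on $\rb0,\tau_k\rb$ that
\[
X^k=X^k_-\,(\eta\cdot S)+\tfrac1k\Delta\Phi^k\ge-\tfrac12-\tfrac1k\ge-1 .
\]
Since $P[\tau_k<\rho]\to0$, the event $\{\tau_k=\zeta_n,\ V^k_{\zeta_n}\ge e^{k^2}\}$ has probability at least $\alpha/4$ for large $k$. On this event, $C^k_{\tau_k}\ge k$. This contradicts NUPBR$(1)$.

\emph{Step 2 (predictable times).} Let $\tau$ be a predictable time in $\cI$, and let $h$ be $\cF_{\tau-}$-measurable with $h\cdot S_{\tau-}\le0\le h\cdot S_\tau$. For every $k$, the pair $(0,kh\Ind_{\lb\tau\rb})$ is a strategy which consumes $kh\cdot\Delta S_\tau$ at time $\tau$. So NUPBR$(1)$ forces $h\cdot S_{\tau-}=h\cdot S_\tau=0$. Hence Lemma~\ref{oneperiod} applies at every such $\tau$. In particular, one-period deflators exist.

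\emph{Step 3 (construction).} Take any $L\in\cL$. Since $R^0$ is locally bounded, $R^0+[R^0,L]$ is special. Let $r$ be its drift and $\Gamma:=\{\Delta r>-1/2\}$. The set $\cI\setminus\Gamma$ is the union of the graphs of successive predictable times $\pi_1,\pi_2,\dots$ in $\cI$. On each path, only finitely many of them lie in $[0,\zeta_n]$. Choose a one-period deflator $y_j$ at $\pi_j$ and define
\begin{equation}\label{Lambda}
\Lambda:=\frac{\Ind_\Gamma}{1+\Delta r}\bullet(L-r)+\sum_j(y_j-1)\Ind_{\lb\pi_j,T\rb}.
\end{equation}
Then $\Lambda$ is special. Moreover, $1+\Delta\Lambda$ equals $(1+\Delta L)/(1+\Delta r)$ on $\Gamma$ and $y_j$ at $\pi_j$, so it is strictly positive.

Let $V$ be any semimartingale. Since $r$ is predictable, $[V,r]=\Delta r\bullet V$ by \cite[I.4.49]{JS03}. Using this and then the definition of $V^\circ$, we obtain
\begin{equation}\label{key}
\begin{split}
\big(\Ind_\Gamma(1+\Delta r)\big)\bullet\cG_\Lambda V
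&=\Ind_\Gamma\bullet\big(V+[V,L]+V_-\bullet(L-r)\big)\\
&=\Ind_\Gamma\bullet\big(V^\circ+[V^\circ,L]\big)\\
&\qquad+(\Ind_\Gamma V_-)\bullet\big(L+R^0+[R^0,L]-r\big).
\end{split}
\end{equation}
The last term is a local martingale. For $V=S$ we have $V^\circ=R$, so $\Ind_\Gamma\bullet\cG_\Lambda S$ is a local martingale. So is
\[
\Ind_{\Gamma^c}\bullet\cG_\Lambda S=\sum_j(y_jS_{\pi_j}-S_{\pi_j-})\Ind_{\lb\pi_j,T\rb},
\]
by the choice of the $y_j$. Hence $\cE(\Lambda)\in\cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} (a)]
Here we work in the original units. If $Y$ is a local martingale deflator, then so is $Y':=Y\Ind_{\{S\ne0\}}+\Ind_{\{S=0\}}$, and $Y'B^S=|YS|+\Ind_{\{S=0\}}$ is special. By (b), it thus suffices to show that NUPBR and NUPBR$(B^S)$ are equivalent. The latter clearly implies the former.

For the converse, let $X_0=0$ and $X\ge-B^S$ on $\lb0,\tau\rb$, where $\tau\le\zeta_n$. Put
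\[
h:=\Ind_{\{S_\tau\ne0\}}(X_\tau\wedge0)\,S_\tau/|S_\tau|^2,
\]
so that $|h|\le1$. Follow the given strategy up to $\tau$ and hold $h$ afterwards, with wealth $X':=X$ before $\tau$ and $X':=h\cdot S$ from $\tau$ on. If $S_\tau\neq0$, then $X'_\tau\le X_\tau$. If $S_\tau=0$, then $X'_\tau=H_\tau\cdot S_\tau=0\le X_\tau+1$. So this is a strategy with $C'_{\zeta_n}\ge C_\tau-1$. It satisfies $X'\ge-|S|$ by \eqref{Xzero}. Hence NUPBR implies NUPBR$(B^S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

For (a), we first determine how much must be consumed just before predictable jumps. After removing this amount and the return on stored wealth, we can apply the classical optional decomposition with respect to $R$.

\begin{proof}[Proof of Theorem~\ref{thm2} (a)]
Let $V\ge-c$ be a wealth process and $Y\in\cY$. Then $YV+\tilde C=V_0+H\bullet(YS)\ge-cY$ is a local martingale by Proposition~\ref{quoted}~(d). Hence $\tilde C$ is locally integrable and $YV$ is a local supermartingale.

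Conversely, suppose that $YV$ is a local supermartingale for all $Y\in\cY$. Then $V$ is a semimartingale, and $\cG_\Lambda V$ is special with decreasing drift whenever $\cE(\Lambda)\in\cY$. Fix $\cE(\Lambda^0)\in\cY$ and let $\beta^0$ be the drift of $\cG_{\Lambda^0}V$.

\emph{Claim 1: $V_-=0$ on $\{S_-=0\}$.} For $\lambda>0$, add $\lambda\int\operatorname{sign}(V_{t-})\Ind_{\{S_{t-}=0\}}\,dt$ to $\Lambda^0$. This leaves $\cG_{\Lambda^0}S$ unchanged, so we stay in $\cY$. Therefore $\beta^0+\lambda\int|V_{t-}|\Ind_{\{S_{t-}=0\}}\,dt$ is decreasing for all $\lambda$, and the integral must vanish. After time $0$, the set $\{S_-=0\}$ is a union of nondegenerate left-open intervals. So the claim follows by left-continuity.

By \cite[I.2.23 and I.2.34]{JS03}, there are predictable times $\tau_j$ in $\cI$ with disjoint graphs such that $S$ and $V$ do not jump at predictable times outside $J:=\bigcup_j\lb\tau_j\rb$.

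\emph{Claim 2: There are $\cF_{\tau_j-}$-measurable $h_j$ with}
\[
h_j\cdot S_{\tau_j}\ge V_{\tau_j},\qquad 0\le a_j:=V_{\tau_j-}-h_j\cdot S_{\tau_j-}\le-\Delta\beta^0_{\tau_j}.
\]
Every one-period deflator $y$ at $\tau_j$ equals $1+\Delta\Lambda_{\tau_j}$ for some $\cE(\Lambda)\in\cY$. Hence $E[yV_{\tau_j}|\cF_{\tau_j-}]\le V_{\tau_j-}$. Lemma~\ref{oneperiod} gives $h_j$ with $h_j\cdot S_{\tau_j}\ge V_{\tau_j}$ and $a_j\ge0$. With $y:=1+\Delta\Lambda^0_{\tau_j}$, we get
\[
a_j=V_{\tau_j-}-E[y\,h_j\cdot S_{\tau_j}|\cF_{\tau_j-}]\le V_{\tau_j-}-E[yV_{\tau_j}|\cF_{\tau_j-}]=-\Delta\beta^0_{\tau_j}.
\]
This proves Claim 2.

So $a:=\sum_ja_j\Ind_{\lb\tau_j\rb}$ is predictable and $A:=\sum_{s\le\cdot}a_s$ is a finite predictable increasing process. In particular, $A$ is locally bounded. Define
\[
W:=V^\circ+a\bullet R^0+A .
\]

\emph{Claim 3: $\tilde W:=W+[W,L]$ is a local supermartingale for every $L\in\cL$.} Construct $r$, $\Gamma$ and $\Lambda$ from $L$ as in \eqref{Lambda}. The process $R^0$ jumps only when $S$ does, so $r$ jumps only on $J$ and $\cI\setminus\Gamma\subseteq J$. By \eqref{key}, $\Ind_\Gamma\bullet(V^\circ+[V^\circ,L])$ is special with decreasing drift. As $W-V^\circ$ is locally bounded, $\Ind_\Gamma\bullet\tilde W$ is special as well.

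At time $\tau_j$, Claim 2 gives
\begin{equation}\label{jump}
\Delta W=V-(h_j\cdot S_-)(1+\Delta R^0)\le h_j\cdot S-(h_j\cdot S_-)(1+\Delta R^0)=h_j\cdot\Delta R .
\end{equation}
Since $V\ge-c$, this shows that $|\Delta W_{\tau_j}|$ is bounded by a finite $\cF_{\tau_j-}$-measurable variable. So $\Delta\tilde W_{\tau_j}=(1+\Delta L_{\tau_j})\Delta W_{\tau_j}$ is conditionally integrable given $\cF_{\tau_j-}$. As $\cI\setminus\Gamma$ is a locally finite subset of $J$, it follows that $\tilde W$ is special.

Let $\beta$ be the drift of $\tilde W$. We have $\Ind_{J^c}\bullet W=\Ind_{J^c}\bullet V^\circ$ and $J^c\subseteq\Gamma$, so $\Ind_{J^c}\bullet\beta$ is decreasing. On $J$, \eqref{jump} and $L\in\cL$ yield
\[
\Delta\beta_{\tau_j}\le h_j\cdot E[(1+\Delta L_{\tau_j})\Delta R_{\tau_j}\,|\,\cF_{\tau_j-}]=0 .
\]
Hence $\beta$ is decreasing, which proves Claim 3.

Now fix $L^0\in\cL$ and $\rho\in\cT$ such that $\cE(L^0)^\rho$ is a martingale. Then $R^\rho$ has an equivalent local martingale measure. Let $Q$ be any such measure, with density process $\cE(L')$. Using $L'$ up to $\rho$ and $L^0$ afterwards gives an element of $\cL$. So $W^\rho$ is a local $Q$-supermartingale by Claim 3. Proposition~\ref{quoted}~(b) and pasting along a localising sequence give $W=\theta\bullet R-K$ with $K$ increasing. This means that
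\[
V=V_0+\theta\bullet R+(V_--a)\bullet R^0-(A+K).
\]
On $\{S_-=0\}$ we have $V_-=a=0$ by Claims 1 and 2. So $V$ is a wealth process by Lemma~\ref{wealth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} (b)]
Let $X\ge F$ be a wealth process and $(Y,\sigma)\in\cD_\tau$. By (a) and Fatou's lemma, $Y_\tau X_\tau\ge E[Y_\sigma X_\sigma|\cF_\tau]\ge E[Y_\sigma F_\sigma|\cF_\tau]$. Hence $X_\tau\ge U(\tau)$. It remains to find a wealth process $V$ with $F_\tau\le V_\tau\le U(\tau)$ for all $\tau\in\cT$ when $U(0)<\infty$.

Two pairs in $\cD_\tau$ can be pasted on an $\cF_\tau$-measurable set. So the family defining $U(\tau)$ is directed upwards, and $U(\tau)=U(\tau')$ on $\{\tau=\tau'\}$. The choice $\sigma=\tau$ gives $U(\tau)\ge F_\tau$, with equality on $\{\tau=T\}$.

Let $(Y,\sigma)\in\cD_\tau$. Call $(Y',\sigma')\in\cD_\tau$ an \emph{extension} of $(Y,\sigma)$ if $\sigma'\ge\sigma$ and $Y'=Y$ on $\lb0,\sigma\rb$. Pasting any element of $\cD_\sigma$ to $Y$ after $\sigma$ gives an extension. Take a sequence in $\cD_\sigma$ whose values increase to $U(\sigma)$; these values are at least $-c'$ for a constant $c'$ if we start with the value $F_\sigma$. By monotone convergence, the resulting extensions $(Y^k,\sigma_k)$ satisfy
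\begin{equation}\label{dpp}
E[Y_\sigma U(\sigma)\,|\,\cF_\tau]=\lim_{k\to\infty}E[Y^k_{\sigma_k}F_{\sigma_k}\,|\,\cF_\tau]\le Y_\tau U(\tau).
\end{equation}

Let $Y\in\cY$ and $\rho\in\cT$ with $E[\sup_{t\le\rho}Y_t]<\infty$. For $\tau\le\sigma\le\rho$, the pair $(Y,\sigma)$ belongs to $\cD_\tau$ once we replace $\sigma$ by $\tau$ outside an $\cF_\tau$-measurable set of probability arbitrarily close to $1$. So $E[Y_\sigma U(\sigma)|\cF_\tau]\le Y_\tau U(\tau)$ for all such $\tau,\sigma$. These variables are integrable because $U(0)<\infty$ and $U(\sigma)\ge-c$.

Apply Proposition~\ref{quoted}~(f) along a localising sequence. We obtain an optional process $U$ with right limits and $U_\tau=U(\tau)$ for all $\tau\in\cT$. Put $V_t:=U_{t+}$ for $t<T$ and $V_T:=U_T$. Then $V$ is RCLL and $F\le V\le U$. For every $Y$ and $\rho$ as above, $(YV)^\rho$ is the right-limit process of the strong supermartingale $(YU)^\rho$ minus the integrable increasing process $Y_\rho(U_\rho-V_\rho)\Ind_{\lb\rho,T\rb}$. Hence it is a supermartingale, and $V$ is a wealth process by (a).
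\end{proof}

\subsection{Proof of Theorem~\ref{thm3} and Corollary~\ref{cor}}

The idea for ``(1) $\Rightarrow$ (2)'' is that consistency, read through Theorem~\ref{thm2}, lets us extend a stopped deflator at almost no cost while leaving almost no mass before $T$. Iterating this gives a true martingale. It may die too early, which we repair by taking a countable sum.

\begin{proof}[Proof of Theorem~\ref{thm3}]
``(1) $\Rightarrow$ (2)'': \emph{Step 1 (extension).} For $c>1$, let $F^c:=-c$ on $\lb0,T\lb$ and $F^c_T:=-1$. Let $V^c$ be the smallest wealth process above $F^c$, which exists by Theorem~\ref{thm2}~(b). Consistency gives $V^c\ge-1$. By \eqref{dpp} with $\tau=0$, every $(Y,\sigma)\in\cD_0$ therefore has, for each $\varepsilon>0$, an extension $(Y',\sigma')\in\cD_0$ with
\begin{equation}\label{ext}
E[Y'_{\sigma'}]+(c-1)\,E[Y'_{\sigma'}\Ind_{\{\sigma'<T\}}]\le E[Y_\sigma]+\varepsilon .
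\end{equation}

\emph{Step 2 (iteration).} Start from any $(Y^0,\sigma_0)\in\cD_0$. Apply \eqref{ext} successively with $c=1+2^k$ and $\varepsilon=2^{-k}$, for $k=1,2,\dots$. With $m:=E[Y^0_{\sigma_0}]+1$, the successive extensions $(Y^k,\sigma_k)$ satisfy
\[
E[Y^k_{\sigma_k}]\le m,\qquad E[Y^k_{\sigma_k}\Ind_{\{\sigma_k<T\}}]\le m2^{-k}.
\]
Put $\xi_k:=Y^k_{\sigma_k}S_{\sigma_k}$. Then $\xi_k\Ind_{\{\sigma_k<T\}}\to0$ in $L^1$. On $\{\sigma_k=T\}$ we have $\xi_l=\xi_k$ for all $l\ge k$, so $\xi_k\Ind_{\{\sigma_k=T\}}$ converges in $L^1$ by monotone convergence. Hence $\xi_k\to\xi$ in $L^1$, where $\xi=0$ on the event $\Omega':=\{\sigma_k<T\text{ for all }k\}$.

Let $M_t:=E[\xi|\cF_t]$ for $t\in[0,T]$. Each $(Y^kS)^{\sigma_k}$ is a martingale because $(Y^k,\sigma_k)\in\cD_0$. So $M=Y^kS$ on $\lb0,\sigma_k\rb$. With $\sigma_\infty:=\lim_k\sigma_k$ we have $\Omega'\in\cF_{\sigma_\infty}$, so on $\Omega'$, $M$ vanishes from $\sigma_\infty$ on. These two facts cover all of $\Omega\times[0,T]$. We have shown that $M$ is a martingale with
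\begin{equation}\label{ray}
M_t\in[0,\infty)\,S_t\ \text{ for all }t\in[0,T],\qquad M=Y^0S\ \text{ on }\lb0,\sigma_0\rb .
\end{equation}

\emph{Step 3 (strict positivity).} Fix $Y^0\in\cY$ and a localising sequence $(\rho_n)$ with $(Y^0,\rho_n)\in\cD_0$. Let $M^n$ be the martingale from Step 2 for $\sigma_0=\rho_n$. Choose $w_n>0$ with $\sum_nw_nE|M^n_T|<\infty$ and set $M:=\sum_nw_nM^n$. By Doob's inequality, a subsequence of the partial sums converges uniformly in $t$ almost surely. So $M$ is a martingale with the first property in \eqref{ray}, and $|M|\ge w_nY^0|S|$ on $\lb0,\rho_n\rb$. Therefore
\[
Y:=\frac{|M|+\Ind_{\{S=0\}}}{|S|+\Ind_{\{S=0\}}}
\]
is a discounter with $YS=M$ on $\cI$, and $M=0$ outside $\cI$. This proves (2).

``(2) $\Rightarrow$ (1)'': Let $Y$ be a martingale deflator and $M:=YS$, extended by $0$. Define
\[
G_t:=E\big[|M_T|+\Ind_{\Omega_T}\,\big|\,\cF_t\big].
\]
Then $G\ge|M|$, and $G_T=0$ off $\Omega_T$. We claim that $G$ is a discounter. From the first time at which $G$ or $G_-$ vanishes, $G$ stays at zero. Then $S$ also vanishes from that time on, and we are off $\Omega_T$. If that time were in $\cI$, the nonzero values of $|S|$ on this path would be bounded away from zero, so we would be on $\Omega_T$. This proves the claim.

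So $B:=G/Y$ is a credit line and $Y\in\cY(B)$. Theorem~\ref{thm1}~(b) gives NUPBR$(B)$. Let $X$ be a wealth process with $X\ge-cB$ and $X_T\ge-B_T$ on $\Omega_T$. By Theorem~\ref{thm2}~(a), $YX+cG$ is a nonnegative local supermartingale. So for $\tau\in\cT$ and large $n$,
\[
Y_\tau X_\tau\ge E[Y_{\zeta_n}X_{\zeta_n}|\cF_\tau]\ge-E\big[G_T\big(\Ind_{\{\zeta_n=T\}}+c\Ind_{\{\zeta_n<T\}}\big)\,\big|\,\cF_\tau\big].
\]
The right-hand side tends to $-G_\tau$ as $n\to\infty$. Hence $X\ge-B$, and $B$ is consistent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that a martingale deflator exists. Then NUPBR holds by Theorem~\ref{thm1}. Take $B$ from Theorem~\ref{thm3} and a strategy as in the definition of NA. Consistency gives $kX\ge-B$ for all $k$. So NUPBR$(B)$ forces $C\equiv0$.

Conversely, assume NUPBR and NA. Put $\mathbf 1:=(1,\dots,1)$ and $B:=\mathbf 1\cdot S+\Ind_{\{S=0\}}$. Since $B^S\le B\le\sqrt d\,B^S$, NUPBR$(B)$ holds by the proof of Theorem~\ref{thm1}~(a) and scaling. If $B$ is not consistent, there are a strategy $(X,H)$ with $X\ge-cB$ and $X_T\ge-B_T$ on $\Omega_T$, and some $t\in(0,T)$, such that $\Omega':=\{t\in\cI,\ X_t<-B_t\}$ has positive probability. By \eqref{Xzero}, $S_t\neq0$ on $\Omega'$, and
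\[
X':=\Ind_{\Omega'}\Ind_{[t,T]}\Ind_{\{S\ne0\}}(X+\mathbf 1\cdot S),\qquad H':=\Ind_{\Omega'}\Ind_{(t,T]}(H+\mathbf 1)
\]
is a strategy. It has $X'_0=0$, $X'\ge-c\sqrt d\,|S|$ and $X'_T\ge0$ on $\Omega_T$. At time $t$ it consumes $-X'_t$, which is positive on $\Omega'$. This contradicts NA. So $B$ is consistent and Theorem~\ref{thm3} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}

We attach to each tree a price process which has a martingale measure exactly when the tree has an infinite branch. A martingale measure can choose the path through the tree, but it incurs a fixed expected cost whenever the path leaves the tree.

\begin{proof}[Proof of Theorem~\ref{thm4}]
\emph{Step 1 (the space).} Let $\mathbb N=\{1,2,\dots\}$. A \emph{node} is a finite sequence $s$ in $\mathbb N$, and $\|s\|$ is the sum of its entries. A \emph{play} proceeds in periods $k\in\mathbb N$, at the times $t_k:=T(1-2^{-k})$. In each period, either a coin with outcomes $\pm1$ is tossed or a number in $\mathbb N$ is drawn.

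In the \emph{opening}, coins are tossed until the first $+1$; let $N$ be their number. The play then arrives at the empty node. On arrival at a node $s$, the following happens.
\begin{enumerate}[(i)]
\item One coin is tossed, the \emph{bet at $s$}.
\item A number $n$ is drawn.
\item Up to $n$ coins are tossed. The play ends at the first $-1$. If all $n$ coins show $+1$, the play arrives at the node obtained by appending $n$ to $s$.
\end{enumerate}
Let $\Omega$ be the countable set of finished plays, with the filtration generated by the outcomes. Under $P$, all coins are fair and each draw equals $n$ with probability $2^{-n}$. Any rule that keeps the coins in the opening and in (iii) fair ends the play almost surely, and so defines a probability on $\Omega$.

Let $\mathbb S$ be the set of adapted RCLL processes which start at $0$, move only at the times $t_k$, and are constant after the end of the play. They are semimartingales. They are given by one real number for each nonempty finite history, so $\mathbb S$ is Polish.

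\emph{Step 2 (the prices).} A \emph{tree} is a nonempty set $\tr$ of nodes which is closed under initial segments. Define $S^\tr\in\mathbb S$ as follows. A coin in the opening or in (iii), tossed in period $k$, moves the price by $2^{-k}$ times its outcome. If $s$ is the first node of the play outside $\tr$, the bet at $s$ moves the price by $b:=2^{N+\|s\|}$ times its outcome. All other bets and all draws leave the price unchanged. Put $b:=0$ if the play never leaves $\tr$. Then
\begin{equation}\label{bb}
b-1\le|S^\tr_T|\le\sup_t|S^\tr_t|\le b+1 .
\end{equation}
The map $\tr\mapsto S^\tr$ is continuous. If all coins are fair, then $S^\tr$ is a local martingale: it is a bounded martingale when stopped at $t_k$ on the plays that are unfinished by then.

\emph{Step 3 (proof of {\rm(b)}).} Let $Q\sim P$ be a measure under which every coin that moves the price is conditionally fair. This holds for every equivalent martingale measure. Consider a history with $N=j$ which ends with the arrival at the first node $s$ outside $\tr$. Its probability is $2^{-j-\|s\|}q$, where $q$ is the product of the conditional probabilities of its draws and bets. On this history, $b=2^{j+\|s\|}$. Summing over all such histories gives
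\[
E_Q[b]=\sum_{j\ge1}p_j .
\]
Here $p_j$ is the probability that the sequence of draws leaves $\tr$ in the experiment where $N=j$, all coins in (iii) are set to $+1$, and the draws and bets follow the conditional probabilities of $Q$.

If $\tr$ has no infinite branch, then $p_j=1$ for all $j$. By \eqref{bb}, $S^\tr_T$ is not $Q$-integrable, so there is no equivalent martingale measure.

If $\tr$ has an infinite branch $(x_i)$, take all coins fair. Given $N=j$, let the $i$-th draw equal $x_i$ with probability at least $1-2^{-j-i}$, and give every other value positive probability. Then $Q\sim P$ and $p_j\le2^{-j}$. By \eqref{bb}, $S^\tr$ is a $Q$-martingale.

So $S^\tr$ has an equivalent martingale measure if and only if $\tr$ has an infinite branch. The set of such trees is complete analytic, hence not coanalytic \cite[Section~27.A]{Kec95}. This proves the first assertion in (b). The second follows because complements of projections of Borel sets are coanalytic.

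\emph{Step 4 (proof of {\rm(a)}).} Let $\tr$ consist of the empty node only. By Step 3, $S:=S^\tr$ has no equivalent martingale measure. Let $\nu$ be the first draw. For $m\in\mathbb N$, define $Q^m$ like $P$, except that
\[
Q^m[\nu=n\,|\,N=j]=2^{-j-n}+(1-2^{-j})\Ind_{\{n=m\}} .
\]
Then $dQ^m/dP=2^{-N}$ on $\{\nu\ne m\}$. Let $\sigma_m$ be the time of arrival at the node $(m)$, and $\sigma_m:=T$ if it is not reached. We have $Q^m[\sigma_m<T]\le2^{-m}$, $|S_{\sigma_m}|\le1$ on $\{\sigma_m<T\}$, and
\[
E_{Q^m}[b\,\Ind_{\{\sigma_m=T\}}]\le\sum_{j,n\ge1}2^{-j}\,2^{-j-n}\,2^{-n}\,2^{j+n}=1 .
\]
In particular, $\sup_{t\le\sigma_m}|S_t|$ is $Q^m$-integrable. For a strategy as in (a), $X+C$ is therefore a $Q^m$-supermartingale on $\lb0,\sigma_m\rb$ by Proposition~\ref{quoted}~(d). Hence
\[
E[2^{-N}C_T\Ind_{\{\nu<m\}}]\le E_{Q^m}[C_{\sigma_m}]\le E_{Q^m}[-X_{\sigma_m}]\le3+2c\,2^{-m}.
\]
Letting $m\to\infty$ gives $E[2^{-N}C_T]\le3$. This bound does not depend on the strategy or on $c$, which proves (a).
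\end{proof}

\section{Prices which pass through zero}\label{zero}

Our results do not cover a price vector which as a whole passes continuously through zero and recovers. In that case one has to give up the semimartingale property of deflators, as the following example shows.

\begin{example}
Let $W$ be a Brownian motion with local time $\ell$ at zero, and $S:=W^+-2W^-$. The process $Y:=\Ind_{\{W\ge0\}}+\frac12\Ind_{\{W<0\}}$ is bounded and bounded away from zero, and $YS=W$ is a martingale. But for every semimartingale $Y'$ on $[0,T]$ with $Y'_->0$, Tanaka's formula gives
\[
\Ind_{\{S=0\}}\bullet(Y'S)=-\tfrac12Y'_-\bullet\ell .
\]
So $Y'S$ is not a local martingale.
\end{example}

Different excursions away from zero can thus require different deflators, and these have to balance each other on the zero set. We do not know a boundedness condition which characterises when this is possible.

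\appendix
\section{Auxiliary results}

We first state the results that we quote. All processes in Proposition~\ref{quoted} live on $[0,T]$.

\begin{prop}\label{quoted}
\begin{enumerate}[\rm(a)]
\item {\rm\cite{TS14}} Let $R$ be a locally bounded $\mathbb R^d$-valued semimartingale such that the terminal values of all nonnegative processes $1+\vartheta\bullet R$ are bounded in $L^0$. Then there is a strictly positive local martingale $Z$ with $Z_0=1$ such that $ZR$ is a local martingale.
\item {\rm\cite{Kra96,FK98}} Let $R$ be an $\mathbb R^d$-valued semimartingale with an equivalent local martingale measure. If an RCLL process $W$ is a local supermartingale under every such measure, then $W=W_0+\theta\bullet R-K$ with $\theta$ $R$-integrable and $K$ adapted, increasing, RCLL and null at $0$.
\item {\rm\cite{DMW90}, \cite[Chapter~6]{DS06}} Let $\mathcal H$ be a sub-$\sigma$-field and $\xi$ a bounded random vector such that $h\cdot\xi\ge0$ implies $h\cdot\xi=0$ for all $\mathcal H$-measurable $h$. Then there is a bounded $z>0$ with $E[z\xi|\mathcal H]=0$. If a random variable $f$ satisfies $E[zf]\le0$ for all such $z$ with $E[z|f|]<\infty$, then $f\le h\cdot\xi$ for some $\mathcal H$-measurable $h$.
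\item {\rm\cite{AS94}} A stochastic integral with respect to a local martingale which is bounded below by an integrable random variable is a local martingale and a supermartingale.
\item {\rm\cite[Theorem~V.15]{Pro05}} Let $Z$ be a semimartingale and $X^k=J^k+X^k_-\bullet Z$ with adapted RCLL processes $J^k$. If $J^k\to0$ uniformly in probability, then so does $X^k$.
\item {\rm\cite{DL82}, \cite[Appendix~I]{DM82}} Let $Z(\tau)$ be integrable $\cF_\tau$-measurable variables indexed by the stopping times, with $Z(\tau)=Z(\sigma)$ on $\{\tau=\sigma\}$ and $E[Z(\sigma)|\cF_\tau]\le Z(\tau)$ for $\tau\le\sigma$. Then there is an optional strong supermartingale $Z$ with $Z_\tau=Z(\tau)$ for all $\tau$. It has left and right limits. With $Z_{T+}:=Z_T$, the process $Z_+$ is an RCLL supermartingale and $Z_+\le Z$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{unit}
Let $(X,H)$ be a strategy for $S$ with consumption $C$, and let $D$ be a discounter. Then $(DX,H)$ is a strategy for $DS$, and its consumption $\tilde C$ satisfies
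\[
C_t\inf_{s\le t}D_s\le\tilde C_t\le C_t\sup_{s\le t}D_s .
\]
\end{lemma}

\begin{proof}
The process $a:=X_--H\cdot S_-$ is predictable with $0\le a\le\Delta C$. So $A:=\sum_{s\le\cdot}a_s$ is predictable, and both $A$ and $C-A$ are increasing. In particular, $H\cdot S_-$ is locally bounded. Hence $H$ is integrable with respect to each of $D_-\bullet S$, $S_-\bullet D$ and $[S,D]$, and so with respect to $DS$. By the product rule and $a\bullet D=[A,D]$,
\begin{align*}
DX-D_0X_0&=H\bullet(DS)+a\bullet D-D_-\bullet C-[C,D]\\
&=H\bullet(DS)-\int D_-\,dA-\int D\,d(C-A).
\end{align*}
So $\tilde C=\int D_-\,dA+\int D\,d(C-A)$, which gives the bounds. The two inequalities in the definition of a strategy are preserved by multiplication with $D_-$ and $D$.
\end{proof}

\begin{lemma}\label{oneperiod}
Let $|S|\le1$ and let $\tau$ be a predictable time in $\cI$. Suppose that $h\cdot S_{\tau-}\le0\le h\cdot S_\tau$ implies $h\cdot S_{\tau-}=h\cdot S_\tau=0$ for all $\cF_{\tau-}$-measurable $h$. Then a one-period deflator at $\tau$ exists.

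Moreover, let $v$ be $\cF_{\tau-}$-measurable and let $v'$ be $\cF_\tau$-measurable and bounded below. If $E[yv'|\cF_{\tau-}]\le v$ for all one-period deflators $y$, then there is an $\cF_{\tau-}$-measurable $h$ with $h\cdot S_{\tau-}\le v$ and $h\cdot S_\tau\ge v'$.
\end{lemma}

\begin{proof}
Extend $(\Omega,\cF_\tau,P)$ by an independent fair coin with values in $\{0,1\}$, and let $\mathcal H:=\cF_{\tau-}$. On $\{\tau<\infty\}$, set $(\xi,f):=(S_\tau,v')$ if the coin shows $1$ and $(\xi,f):=(-S_{\tau-},-v)$ if it shows $0$. On $\{\tau=\infty\}$, set both to zero. The hypothesis of the lemma is that of Proposition~\ref{quoted}~(c).

A bounded $z>0$ on the extended space is a pair $(z_0,z_1)$ of $\cF_\tau$-measurable variables. The condition $E[z\xi|\mathcal H]=0$ says that $y:=z_1/E[z_0|\cF_{\tau-}]$ is a one-period deflator. This proves the first assertion. If in addition $E[z|f|]<\infty$, then
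\[
E[zf]=\tfrac12E\Big[\Ind_{\{\tau<\infty\}}E[z_0|\cF_{\tau-}]\big(E[yv'|\cF_{\tau-}]-v\big)\Big]\le0 .
\]
Hence $f\le h\cdot\xi$ for some $\cF_{\tau-}$-measurable $h$, which is the second assertion.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS94} J.-P. Ansel and C. Stricker, \emph{Couverture des actifs contingents et prix maximum}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{30} (1994), 303--315.

\bibitem{Bal20} D. \'A. B\'alint, \emph{Characterisation of $L^0$-boundedness for a general set of processes with no strictly positive element}, arXiv:2003.02158 (2020).

\bibitem{BS22} D. \'A. B\'alint and M. Schweizer, \emph{Making no-arbitrage discounting-invariant: a new FTAP version beyond NFLVR and NUPBR}, Front. Math. Finance \textbf{1} (2022), 249--286.

\bibitem{CEO12} L. Carraro, N. El Karoui and J. Ob{\l}\'oj, \emph{On Az\'ema--Yor processes, their optimal properties and the Bachelier-drawdown equation}, Ann. Probab. \textbf{40} (2012), 372--400.

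\bibitem{DMW90} R. C. Dalang, A. Morton and W. Willinger, \emph{Equivalent martingale measures and no-arbitrage in stochastic securities market models}, Stochastics Stochastics Rep. \textbf{29} (1990), 185--201.

\bibitem{DS94} F. Delbaen and W. Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann. \textbf{300} (1994), 463--520.

\bibitem{DS98} F. Delbaen and W. Schachermayer, \emph{The fundamental theorem of asset pricing for unbounded stochastic processes}, Math. Ann. \textbf{312} (1998), 215--250.

\bibitem{DS06} F. Delbaen and W. Schachermayer, \emph{The Mathematics of Arbitrage}, Springer, 2006.

\bibitem{DL82} C. Dellacherie and E. Lenglart, \emph{Sur des probl\`emes de r\'egularisation, de recollement et d'interpolation en th\'eorie des processus}, S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920, Springer, 1982, 298--313.

\bibitem{DM82} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

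\bibitem{FK98} H. F\"ollmer and Yu. M. Kabanov, \emph{Optional decomposition and Lagrange multipliers}, Finance Stoch. \textbf{2} (1998), 69--81.

\bibitem{HLN21} P. Harms, C. Liu and A. Neufeld, \emph{Supermartingale deflators in the absence of a num\'eraire}, Math. Financ. Econ. \textbf{15} (2021); arXiv:2001.05906.

\bibitem{Her17} M. Herdegen, \emph{No-arbitrage in a num\'eraire-independent modeling framework}, Math. Finance \textbf{27} (2017), 568--603.

\bibitem{JS03} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KKS16} Yu. Kabanov, C. Kardaras and S. Song, \emph{No arbitrage of the first kind and local martingale num\'eraires}, Finance Stoch. \textbf{20} (2016), 1097--1108.

\bibitem{Kar12} C. Kardaras, \emph{Market viability via absence of arbitrage of the first kind}, Finance Stoch. \textbf{16} (2012), 651--667.

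\bibitem{Kar13} C. Kardaras, \emph{Generalized supermartingale deflators under limited information}, Math. Finance \textbf{23} (2013), 186--197.

\bibitem{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kra96} D. O. Kramkov, \emph{Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets}, Probab. Theory Related Fields \textbf{105} (1996), 459--479.

\bibitem{Kre81} D. M. Kreps, \emph{Arbitrage and equilibrium in economies with infinitely many commodities}, J. Math. Econom. \textbf{8} (1981), 15--35.

\bibitem{LZ96} D. K. Levine and W. R. Zame, \emph{Debt constraints and equilibrium in infinite horizon economies with incomplete markets}, J. Math. Econom. \textbf{26} (1996), 103--131.

\bibitem{PT23} E. Platen and S. Tappe, \emph{No arbitrage and multiplicative special semimartingales}, Adv. in Appl. Probab. \textbf{55} (2023).

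\bibitem{Pro05} P. E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{Str90} C. Stricker, \emph{Arbitrage et lois de martingale}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{26} (1990), 451--460.

\bibitem{TS14} K. Takaoka and M. Schweizer, \emph{A note on the condition of no unbounded profit with bounded risk}, Finance Stoch. \textbf{18} (2014), 393--405.

\bibitem{Teh15} M. R. Tehranchi, \emph{Arbitrage theory without a num\'eraire}, arXiv:1410.2976 (2015).

\bibitem{Yan98} J.-A. Yan, \emph{A new look at the fundamental theorem of asset pricing}, J. Korean Math. Soc. \textbf{35} (1998), 659--673.

\end{thebibliography}

\end{document}
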